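\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Ca}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\en}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{\sc Carleson measures and sharp weighted resolvent estimates on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, up to multiplicative constants, the norm of the weighted resolvent of the Laplacian on an asymptotically hyperbolic manifold. The formula holds for every slowly varying weight, uniformly at high energy and whatever the trapped set. In particular, such a weight is admissible if and only if it defines a Carleson measure. We deduce that the Mizohata-Takeuchi inequality, which is false in Euclidean space, is true on these manifolds. We also obtain absolute continuity and asymptotic completeness for perturbations which satisfy a Carleson condition and need not decay.
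\end{abstract}

\section{Introduction, results and notations}

This paper addresses two questions about the Laplacian $H$ of an asymptotically hyperbolic manifold. For which functions $w\geq0$ does
$$w^{1/2}(H-\lambda\mp i\eps)^{-1}w^{1/2}$$
remain bounded as $\eps\to0$? And what is its norm?

We work on a connected Riemannian manifold $(\M,g)$ of dimension $n\geq2$, possibly with a smooth boundary. Outside a relatively compact open set $\K\supset\partial\M$, it is isometric to $[0,\infty)\times Y$, with $Y$ closed and
$$g=dr^2+g_r .$$
Following Bouclet \cite{Bo}, we call $\M$ asymptotically hyperbolic if $g_r=e^{2r}h(r)$, where $\scal r^2\partial_r^j(h(r)-h)$ is bounded in the $C^\infty$ topology for some fixed metric $h$ and all $j$.

For $w=\scal r^{-2s}$ with $s>1/2$, the limiting absorption principle goes back to Froese-Hislop \cite{FH}. At high energy the norm is $O(e^{C\lambda^{1/2}})$ by Cardoso-Vodev \cite{CV}, and $O(\lambda^{-1/2})$ in the non trapping case by Vodev \cite{Vo}; see also \cite{Va}. At bounded energy, radial weights are completely understood thanks to Besov estimates of Agmon-H\"ormander type \cite{AH}, which hold on very general ends \cite{IS}. Bouclet \cite{Bo} pointed out that radial weights are poorly adapted to hyperbolic geometry. He replaced them by functions of $r-\frac12\log\scal{\Delta_h}$, at the price of a power of $\log\lambda$. These operators are localized in angular frequency but, like radial weights, they do not distinguish between points of $Y$. Non radial weights can be reached by H\"older's inequality from $L^p$ bounds on the spectral measure \cite{CH}, or from the weak $L^2$ bound on rank one symmetric spaces \cite{Ku}. This gives sufficient conditions which depend only on the distribution function of $w$.

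On $\mathbb R^n$, the Mizohata-Takeuchi conjecture, which has its origin in \cite{Mi}, predicted that the weighted spectral density is controlled by the supremum of the integrals of $w$ over lines. This is true for radial weights \cite{BRV}, but it was disproved by Cairo \cite{Cai}. See \cite{CIW,CGK} for upper and lower bounds on the loss in the corresponding problem for curved hypersurfaces. We shall see that the hyperbolic problem has a complete answer.

\medskip

We need some notation. We set $r=0$ on $\K$ and fix $o\in\K$. A prime stands for $\partial_r$. The symbol $\nabla$ and the norms of tensors on $Y$ refer to $g_r$. We let $\Pi=g_r'/2$ be the second fundamental form and $m$ its trace. We denote by $dy$ the volume of $g_0$, by $B_t(\omega)\subset Y$ the ball of center $\omega$ and radius $1$ for $g_t$, and by $|B_t(\omega)|$ its measure for $dy$. For $w\geq0$, we set
\begin{align*}
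\|w\|_{\Ca,R}&=\sup_{t\geq R,\ \omega\in Y}\frac1{|B_t(\omega)|}\int_t^\infty\!\!\int_{B_t(\omega)}w\,dy\,dr,
&\|w\|_\Ca&=\|w\|_{\Ca,0}+\int_\K w\,d\mathrm{Vol}_g,\\
\|w\|_{X,T}&=\sup_{t\geq0,\ \omega\in Y}\int_t^{t+T}w(r,\omega)\,dr .
\end{align*}
We say that $w$ is a {\it Carleson weight} if $\|w\|_\Ca<\infty$, and a {\it vanishing} one if moreover $\|w\|_{\Ca,R}\to0$ as $R\to\infty$. In the ball model of $\mathbb H^n$, the first condition means that $w(x)(1-|x|)^{-1}dx$ is a Carleson measure in the usual sense \cite{Car}. A positive function $w$ is {\it $L$-slowly varying} if $\log w$ is $L$-Lipschitz on $\M$.

Our results hold for the Dirichlet or Neumann realization $H$ of $\Delta_g+V_1+V_2$, where $\Delta_g\geq0$ and $V_1,V_2$ are real and bounded, under the following assumptions.
\begin{itemize}
\item[(H1)] $\Pi\geq c\,g_r$ for some $c\in(0,1]$, the manifolds $(Y,g_r)$ have bounded geometry uniformly in $r$, and each tensor $\nabla^j\partial_r^l\Pi$ is bounded.
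\item[(H2)] $V_2$ is $C^2$ and there is a slowly varying Carleson weight $\upsilon$ such that, on $\M\setminus\K$,
$$|V_1|+\sum_{a\in\{m,V_2\}}\big(|a'|+|\nabla a|+|\nabla^2a|\big)\leq\upsilon .$$
\end{itemize}
After a translation of $r$, the Laplacian of an asymptotically hyperbolic manifold satisfies both, with the vanishing weight $\upsilon=C\scal r^{-2}$. So does the Laplacian of any rank one symmetric space of non compact type. Note that neither $m$ nor $V_2$ is required to have a limit. We set
$$\lambda_0=\limsup_{r\to\infty}\ \sup_Y\,(V_2+m^2/4),\qquad k=(1+|\lambda|)^{1/2},\qquad \ell=1+\log k,$$
$$N(w,\lambda)=\limsup_{\eps\to0^+}\big\|w^{1/2}(H-\lambda\mp i\eps)^{-1}w^{1/2}\big\|,\qquad\varrho(\lambda)=N(\scal r^{-2},\lambda).$$
The two signs give the same norm. If $w$ is unbounded, the norm is that of the sesquilinear form on compactly supported functions.

\begin{theo}\label{theo1}
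Assume {\rm(H1)} and {\rm(H2)}, and fix $L$ large enough. There exists $\lambda_*\geq\lambda_0$, equal to $\lambda_0$ if $\upsilon$ is vanishing, with the following property. For each $\lambda_1>\lambda_*$ there exists $C$ such that, for all $\lambda\geq\lambda_1$ and all $L$-slowly varying weights $w$,
\begin{equation}\label{main}
C^{-1}N(w,\lambda)\ \leq\ w(o)\varrho(\lambda)+\frac{\|w\|_\Ca+\|w\|_{X,\ell}}{k}\ \leq\ C\,N(w,\lambda).
\end{equation}
Furthermore, $\varrho(\lambda)\leq e^{Ck}$.
\end{theo}

Each term in (\ref{main}) has a simple meaning. The first one carries the whole effect of trapping and sees $w$ only on the compact part. The term $\|w\|_{X,\ell}$ comes from beams which follow a single geodesic during the Ehrenfest time. The Carleson norm comes from the same beams once they have spread. Since $\|w\|_{X,\ell}\leq C\ell\|w\|_\Ca$ for slowly varying weights, the estimate of \cite{Vo} gives the following.

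\begin{coro}
Let $H$ be the Laplacian of an asymptotically hyperbolic manifold, let $w$ be slowly varying and let $\lambda>(n-1)^2/4$. Then $N(w,\lambda)<\infty$ if and only if $w$ is a Carleson weight.

If the manifold is non trapping in the sense of \cite{Vo}, every such weight satisfies $N(w,\lambda)=O(\lambda^{-1/2}\log\lambda)$ as $\lambda\to\infty$. The logarithm can be dropped if and only if $\sup_\omega\int_0^\infty w(r,\omega)\,dr<\infty$.
\end{coro}

For example, let $d$ be the signed distance to a totally geodesic hypersurface of $\mathbb H^n$. Then $\scal d^{-2}$ is a Carleson weight, because $\log|y_1|$ is locally integrable on $\mathbb R^{n-1}$. It does not tend to zero at infinity, and $N(\scal d^{-2},\lambda)$ is comparable to $\lambda^{-1/2}\log\lambda$.

At bounded energy, the upper bound requires no regularity of $w$. We write $\|Xw\|_\infty$ for the supremum of the integrals of $w$ over geodesic segments.

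\begin{theo}\label{theo2}
Assume {\rm(H1)} and {\rm(H2)}, and let $I_0\subset(\lambda_*,\infty)$ be a compact interval. There exists $C$ such that, for all Borel functions $w\geq0$,
\begin{equation}\label{rough}
\sup_{\lambda\in I_0,\ 0<\eps\leq1}\big\|w^{1/2}(H-\lambda\mp i\eps)^{-1}w^{1/2}\big\|\leq C\big(\|w\|_\Ca+\|w\|_\infty\big).
\end{equation}
Moreover $\|w\|_\Ca\leq C\|Xw\|_\infty$ and, for all intervals $I\subset I_0$ and all $f\in L^2(\M)$,
\begin{equation}\label{MT}
\int_\M|1_I(H)f|^2\,w\,d\mathrm{Vol}_g\leq C\,|I|\,\|w\|_\Ca\,\|f\|^2 .
\end{equation}
\end{theo}

On $\mathbb H^n$, the spectral density at $(n-1)^2/4+\nu^2$, $\nu>0$, is a multiple of $\mathcal P_\nu\mathcal P_\nu^*$, where the Poisson transform $\mathcal P_\nu$ plays the role of the Fourier extension operator of the sphere. Shrinking $I$ to a point in (\ref{MT}), we get
$$\int_{\mathbb H^n}|\mathcal P_\nu\psi|^2\,w\,d\mathrm{Vol}_g\leq C_\nu\,\|Xw\|_\infty\,\|\psi\|^2_{L^2(\mathbb S^{n-1})}.$$
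This is the Mizohata-Takeuchi inequality, for all weights and without loss.

\begin{theo}\label{theo3}
Assume {\rm(H1)} and {\rm(H2)}, and let $H_0=H-V_1$. The spectra of $H$ and $H_0$ in $(\lambda_*,\infty)$ are purely absolutely continuous. The strong limits of $e^{itH}e^{-itH_0}$ as $t\to\pm\infty$ exist on the range of $1_{(\lambda_*,\infty)}(H_0)$, and map it unitarily onto the range of $1_{(\lambda_*,\infty)}(H)$.
\end{theo}

On $\mathbb H^n$, this applies at all energies above $(n-1)^2/4$ when $V_2=0$ and $|V_1|\leq C\scal d^{-2}/\log(2+r)$. This majorant is neither short range nor in any $L^p$ with $p<\infty$. At high energy, the theorem also applies to the step $V_2=\tanh d$ and to an arbitrary bounded potential $V_1$ supported in $|d|\leq1$.

We do not consider the threshold $\lambda_0$, and we do not improve the known bounds on $\varrho$. Theorem \ref{theo1} shows that $\varrho$ is the only quantity which remains to be estimated.

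\medskip

The proof rests on positive commutators. The Rellich-Kato identity controls the angular gradient of a solution in $L^2$, without any weight, because the end is strictly convex. We show that this identity remains exactly monotone when a resolvent of the angular Laplacian is inserted in it. The part of the solution with angular frequency larger than $1$ is then square integrable, with a factor $\ell$. This is the region $r\leq\frac12\log\scal{\Delta_h}$ singled out in \cite{FH,Bo}. The remaining part satisfies the energy bounds of a parabolic equation in which $r$ is the time. We test it against a concave function of the heat potential of $w$, an idea borrowed from the proofs of Carleson's embedding theorem by Uchiyama's lemma \cite{Ni} and by Bellman functions \cite{NT}. A last multiplier, obtained by integrating $w$ along rays, improves $\ell\|w\|_\infty$ to $\|w\|_{X,\ell}$. The lower bound follows from the same estimates by duality.

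Section \ref{sec2} contains the reduction of $H$ on the end and the construction of the Bellman function. The commutator estimates are in Section \ref{sec3}, and the theorems are proved in Section \ref{sec4}.

\section{Analysis on the end}\label{sec2}

\subsection{Reduction of the operator}

\begin{lemm}\label{decay}
For $\varphi\in C^2(Y)$ and $r\geq t$, we have $|\nabla\varphi|_r\leq e^{-c(r-t)}|\nabla\varphi|_t$ and
$$|\nabla^2\varphi|_r\leq Ce^{-c(r-t)}\big(|\nabla\varphi|_t+|\nabla^2\varphi|_t\big)$$
at each point of $Y$. The subscript indicates the metric used for both $\nabla$ and the norm.
\end{lemm}

\begin{proof}
The first bound follows from $g_r\geq e^{2c(r-t)}g_t$. The $r$-derivative of the connection is a tensor bounded by $C|\nabla\Pi|$, so $|\partial_r\nabla^2\varphi|_r\leq C|\nabla\varphi|_r$. Hence
$$|\nabla^2\varphi|_r\leq e^{-2c(r-t)}|\nabla^2\varphi|_t+C\int_t^re^{-2c(r-s)}|\nabla\varphi|_s\,ds,$$
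which gives the second bound.
\end{proof}

Let $w$ be $L$-slowly varying. For $a>0$ and $r\geq R$, we define its radial average starting at $R$ by
$$w_a(r,y)=e^{-a(r-R)}w(R,y)+\int_R^re^{-a(r-s)}w(s,y)\,ds .$$
It decreases with $a$. Slow variation and Lemma \ref{decay} give
\begin{equation}\label{average}
w_a'=w-aw_a,\qquad w\leq C_Lw_c,\qquad|\nabla w_a|\leq Lw_{a+c}.
\end{equation}
We write $|w|_R=\sup_{r\geq R}w$. Slow variation and the first identity in (\ref{average}) give, respectively,
\begin{equation}\label{average2}
|w|_R\leq C_L\|w\|_{\Ca,R},\qquad a\|w_a\|_{\Ca,R}\leq\|w\|_{\Ca,R}+|w_a|_R .
\end{equation}

Write $d\mathrm{Vol}_g=J\,dr\,dy$, and set $J=1$ on $\K$. Since $\log J=\int_0^rm\,ds$, Lemma \ref{decay} and (H2) yield $|\nabla\log J|+|\nabla^2\log J|\leq C\upsilon_c$, where the average starts at $0$. In particular $\log J$ is Lipschitz, and $|B_t(\omega)|$ is comparable to $J(t,\omega)^{-1}$.

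From now on, we identify an element of $L^2(\M)$ with its product by $J^{1/2}$. This preserves $H^1$ norms up to constants. Unless otherwise indicated, integrals over subsets of the end are taken with respect to $dr\,dy$. We denote by $(\cdot,\cdot)$ and $\|\cdot\|_Y$ the inner product and the norm of $L^2(Y,dy)$. On the end,
$$H=-\partial_r^2+\Lambda(r)+U+q,\qquad U=V_2+\frac{m^2}4,\qquad q=V_1+\frac{m'}2+J^{1/2}\Delta_{g_r}J^{-1/2},$$
where $\Lambda\varphi=\Delta_{g_r}\varphi+\nabla\log J\cdot\nabla\varphi$ is the operator associated with the form $\|\nabla\varphi\|_Y^2$. By (H1), in the sense of forms,
\begin{equation}\label{monot}
2c\,\Lambda\leq-\Lambda'\leq C\Lambda .
\end{equation}
Let $Q$ be a large multiple of $\upsilon_c$, extended to $\K$ by the same multiple of $\upsilon$, so that
$$|q|+|U'|+|\nabla U|\leq Q .$$
By (\ref{average}) and (\ref{average2}), $Q$ is a slowly varying Carleson weight, and it is vanishing if $\upsilon$ is. We take $L\geq1$ so large that $Q$ is $L$-slowly varying.

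For $\sigma\geq L^2$, we set $S_\sigma=(1+\Lambda/\sigma)^{-1}$, and $S_\infty=1$. By (\ref{monot}),
\begin{equation}\label{Sprime}
S_\sigma'=-\sigma^{-1}S_\sigma\Lambda'S_\sigma\geq2c\,\sigma^{-1}\Lambda S_\sigma^2 .
\end{equation}

\begin{lemm}\label{CT}
If $w>0$ and $|\nabla\log w|\leq L$, then for $L^2\leq\sigma<\infty$,
$$\|w^{1/2}S_\sigma a\|_Y\leq2\|w^{1/2}a\|_Y,\qquad\|w^{1/2}\nabla S_\sigma a\|_Y\leq2\sigma^{1/2}\|w^{1/2}a\|_Y .$$
\end{lemm}

\begin{proof}
With $\psi=S_\sigma a$, both bounds follow from
$$\re(a,w\psi)=\|w^{1/2}\psi\|_Y^2+\sigma^{-1}\re(\nabla\psi,\nabla(w\psi))\geq\frac12\|w^{1/2}\psi\|_Y^2+\frac1{2\sigma}\|w^{1/2}\nabla\psi\|_Y^2 .$$
\end{proof}

\subsection{The Bellman function}

\begin{lemm}\label{Bellman}
There exists $C$ with the following property. For all $R\geq0$ and all non zero, compactly supported, Lipschitz functions $w\geq0$ on $[R,\infty)\times Y$, there is a compactly supported function $A$ on this set, $C^1$ in $r$ and $C^2$ in $y$, such that $0\leq A\leq1$ and
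$$-A'+\Lambda A\geq|\nabla A|^2+\frac{w}{C(\|w\|_{\Ca,R}+|w|_R)} .$$
\end{lemm}

\begin{proof}
Let $\phi\geq0$ be the solution of the backward parabolic equation $-\phi'+\Lambda\phi=w$ which vanishes for large $r$. We first show that
\begin{equation}\label{phibound}
\phi\leq M:=C(\|w\|_{\Ca,R}+|w|_R).
\end{equation}
Fix $t\geq R$ and $\omega\in Y$, and let $d_t$ be the distance of $g_t$. Bounded geometry provides a cover of $Y$ by balls $B_t(\omega_j)$ with bounded overlap, and a subordinate partition of unity $(\chi_j)$ which is bounded in $C^2$ for $g_t$. Set
$$\Psi=\sum_je^{-\gamma d_t(\omega,\omega_j)}\chi_j .$$
Volumes grow at most exponentially and $\log J$ is Lipschitz. So, for a large $\gamma$ independent of $(t,\omega)$,
$$\int_{r>t}w\Psi\leq\|w\|_{\Ca,R}\sum_je^{-\gamma d_t(\omega,\omega_j)}|B_t(\omega_j)|\leq C\|w\|_{\Ca,R}|B_t(\omega)| .$$
We have $|\nabla\Psi|_t+|\nabla^2\Psi|_t\leq C\Psi$, hence $|\Lambda(r)\Psi|\leq Ce^{-c(r-t)}\Psi$ for $r\geq t$ by Lemma \ref{decay}. Therefore
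$$-\frac d{dr}(\phi,\Psi)\leq(w,\Psi)+Ce^{-c(r-t)}(\phi,\Psi).$$
Gronwall's lemma gives $(\phi(r),\Psi)\leq C\|w\|_{\Ca,R}|B_t(\omega)|$ for all $r\geq t$. Thus the mean value of $\phi$ on $[t,t+1]\times B_t(\omega)$ is at most $C\|w\|_{\Ca,R}$. On this cylinder the equation is uniformly parabolic, and the local maximum estimate \cite[Chapter VI]{Li} bounds $\phi(t,\omega)$ by a constant times the sum of this mean value and $|w|_R$. This proves (\ref{phibound}).

We now take $A=1-e^{-\phi/M}$. Then $e^{-1}\leq1-A\leq1$ and
$$-A'+\Lambda A=(1-A)\Big(\frac wM+\frac{|\nabla\phi|^2}{M^2}\Big)\geq\frac w{eM}+|\nabla A|^2 .$$
\end{proof}

\section{Positive commutator estimates}\label{sec3}

We write $\|w\|_k=\|w\|_\Ca+\|w\|_{X,\ell}$ and $\kappa=(\lambda-U)^{1/2}$. Throughout this section we assume that, for some $R_0\geq0$, $C_0\geq1$ and $\delta\in(0,1]$,
\begin{equation}\label{standing}
C_0^{-1}k\leq\kappa\leq C_0k\quad\mbox{for }r\geq R_0,\qquad|Q|_{R_0}+\ell\,\|Q\|_{\Ca,R_0}\leq\delta k .
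\end{equation}
In particular $|\kappa'|+|\nabla\kappa|\leq C_0Q/k$ for $r\geq R_0$. In this section, constants denoted by $C$ depend only on $H$, $L$ and $C_0$.

Let $w$ be an $L$-slowly varying Carleson weight, let $f\in L^2(\M)$ have compact support, and let $0<\eps\leq1$. We set
$$u=(H-\lambda-i\eps)^{-1}f,\qquad p=\kappa u,\qquad\en=|u'|^2+|p|^2 .$$
For $r\geq R_0$, the equation reads
\begin{equation}\label{eq}
u''=\Lambda u-\kappa p-F,\qquad p'=\kappa u'+\kappa'u,\qquad F=f-qu+i\eps u .
\end{equation}
Given $R\geq R_0$, we let $\chi$ be the indicator function of $\{r\leq R\}\subset\M$ and define
$$\E=\sup_{t\geq R}\int_{t<r<t+1}\en+\int_{r>R}|\nabla u|^2,\qquad\Q=\frac1k\int_{r>R}Q\en,$$
$$\I=\|(1-\chi)w^{-1/2}f\|\Big(\int_{r>R}w\en\Big)^{1/2}+\|\chi f\|^2+k\,|(f,u)_{L^2(\M)}|,\qquad D=\E+\Q+\I .$$
These quantities are finite because $u\in H^1(\M)$. For the same reason, each functional $\Phi(r)$ used below is integrable, so it tends to $0$ along a sequence $r\to\infty$ and there is no boundary term at infinity. Local $H^2$ regularity justifies the differentiations.

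We have $\eps\|u\|^2\leq|(f,u)_{L^2}|$ and $\|u\|_{H^1}^2\leq Ck^2\|u\|^2+C|(f,u)_{L^2}|$, hence
\begin{equation}\label{epsterm}
\frac\eps k\int_{r>R_0}\en\leq C\I .
\end{equation}
Two further bounds take care of all error terms. First, for $G\in\{F,\kappa'u\}$, $a\in\{u',p\}$ and $\sigma,\tilde\sigma\in[L^2,\infty]$,
\begin{equation}\label{source}
\int_{r>R}|S_\sigma G|\,|S_{\tilde\sigma}a|\leq C(\Q+\I).
\end{equation}
To see this, apply the Cauchy-Schwarz inequality and Lemma \ref{CT}, with the weights $w^{\mp1}$ for $f$, the weights $Q^{\mp1}$ for $qu$ and $\kappa'u$, and the weight $1$ together with (\ref{epsterm}) for $\eps u$. Second, for $L^2\leq\sigma<\infty$, the identity $[S_\sigma,\kappa]=\sigma^{-1}S_\sigma[\kappa,\Lambda]S_\sigma$ and Lemma \ref{CT} give, for all $a,b\in L^2(Y)$,
\begin{align}
|([S_\sigma,\kappa]a,b)|&\leq\frac1\sigma\int_Y|\nabla\kappa|\big(|\nabla S_\sigma a||S_\sigma b|+|S_\sigma a||\nabla S_\sigma b|\big)\,dy\nonumber\\
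&\leq\frac Ck\|Q^{1/2}a\|_Y\|Q^{1/2}b\|_Y .\label{comm}
\end{align}

\subsection{The weighted estimate}

\begin{prop}\label{propA}
For every $L$-slowly varying Carleson weight $W$,
$$\int_{r>R}W\en\leq C\Big(\|W\|_{\Ca,R}+\sup_{t\geq R,\ \omega\in Y}\int_t^{t+\ell}W(r,\omega)\,dr\Big)D .$$
\end{prop}

We fix $t\in[R,R+1]$ such that $\int_Y(\en+|\nabla u|^2)\,dy\leq\E$ at $r=t$, and we write $S=S_{L^2}$. The proof uses two lemmas, which treat high and low angular frequencies respectively.

\begin{lemm}\label{high}
For $L^2\leq\sigma<\infty$,
\begin{equation}\label{dyadic}
\frac1\sigma\int_{r>t}\big(|\nabla S_\sigma u'|^2+|\nabla S_\sigma p|^2\big)\leq CD .
\end{equation}
Moreover, $\int_{r>t}|(1-S)p|^2\leq C\ell D$.
\end{lemm}

\begin{proof}
Let $\Phi=(S_\sigma u',u')+(S_\sigma p,p)-(\Lambda S_\sigma u,u)$. Since $-\Lambda S_\sigma=\sigma(S_\sigma-1)$, equation (\ref{eq}) gives
\begin{align*}
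\Phi'={}&(S_\sigma'u',u')+(S_\sigma'p,p)+\sigma(S_\sigma'u,u)\\
&+2\re\big\{([S_\sigma,\kappa]u',p)+(\kappa'u,S_\sigma p)-(F,S_\sigma u')\big\}.
\end{align*}
By (\ref{source}) and (\ref{comm}), the second line has norm at most $CD$ in $L^1(t,\infty)$. Also $\Phi(t)\geq-\|\nabla u(t)\|_Y^2\geq-\E$. Integrating and using (\ref{Sprime}), we obtain (\ref{dyadic}).

Let $\sigma_1=L^2k^2$. By the spectral theorem,
$$(1-S)^2\leq(S_{\sigma_1}-S)+(1-S_{\sigma_1})\leq\int_{L^2}^{\sigma_1}\frac{\Lambda S_\sigma^2}\sigma\,\frac{d\sigma}\sigma+\frac\Lambda{k^2}.$$
We apply this to $p$. The first term contributes at most $CD\log k$ by (\ref{dyadic}). The second contributes at most $CD$, since $k^{-2}|\nabla p|^2\leq C|\nabla u|^2+Ck^{-1}Q\en$.
\end{proof}

\begin{lemm}\label{low}
For every bounded Lipschitz function $W\geq0$ on $[R,\infty)\times Y$,
$$\int_{r>t}W|Sp|^2\leq C(\|W\|_{\Ca,R}+|W|_R)D .$$
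\end{lemm}

\begin{proof}
By monotone convergence we may assume that $W$ has compact support. It suffices to prove the bound for the two functions $\zeta=Sz$ with $z=u'\pm ip$, whose difference is $2iSp$. By (\ref{eq}), $z'=\pm i\kappa z+\Lambda u-F\pm i\kappa'u$. Hence, by (\ref{Sprime}),
$$\zeta'=\pm i\kappa\zeta-L^{-2}S\Lambda'\zeta+\Lambda Su\pm i[S,\kappa]z-S(F\mp i\kappa'u).$$
Let $A$ be associated with $W$ by Lemma \ref{Bellman}, and take the real part of the inner product with $A\zeta$. The first term disappears. For the next two we use (\ref{monot}) and $\|\nabla S\psi\|_Y\leq\|\nabla\psi\|_Y$. For the last two we use (\ref{comm}), Lemma \ref{CT} and (\ref{source}). This yields
$$\int_t^\infty|\re(\zeta',A\zeta)|\,dr\leq C\int_t^\infty\big(\|\nabla\zeta\|_Y+\|\nabla u\|_Y\big)\|\nabla(A\zeta)\|_Y\,dr+CD .$$
Set $Z^2=\int_{r>t}|\nabla A|^2|\zeta|^2$. By (\ref{dyadic}), $\int_{r>t}|\nabla\zeta|^2\leq CD$, so the right hand side is at most $C(D+D^{1/2}Z)$. An integration by parts now gives
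\begin{align*}
\int_{r>t}(-A'+\Lambda A)|\zeta|^2&\leq\|\zeta(t)\|_Y^2+2\int_t^\infty\re(\zeta',A\zeta)\,dr+2\int_{r>t}|\nabla A||\zeta||\nabla\zeta|\\
&\leq CD+Z^2 .
\end{align*}
The term $Z^2$ is cancelled by the term $|\nabla A|^2$ in Lemma \ref{Bellman}, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
Let $K$ be the bracket in the statement and let $\alpha=c/\ell$. With averages starting at $R$, we set
$$\overline W=\alpha W_\alpha,\qquad b=W_\alpha-W_c .$$
Cutting the integral which defines $W_\alpha$ into intervals of length $\ell$, we see that $W_c\leq W_\alpha\leq CK$. By (\ref{average}) and (\ref{average2}),
\begin{gather*}
0\leq b\leq CK,\qquad b'=cW_c-\overline W,\qquad|\nabla b|\leq2LW_c,\\
\|\overline W\|_{\Ca,R}+\ell\,|\overline W|_R\leq CK,\qquad|\overline W'|+|\nabla\overline W|\leq C\overline W .
\end{gather*}
Lemmas \ref{high} and \ref{low} thus give $\int_{r>t}\overline W|p|^2\leq CKD$. Multiplying the first equation in (\ref{eq}) by $\overline W\bar u$ and integrating by parts, we get
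$$\int_{r>t}\overline W\big(|u'|^2+|\nabla u|^2\big)\leq C\int_{r>t}\overline W|p|^2+C|\overline W|_R\Big(\int_{r>t}|F||u|+\|u(t)\|_Y\|u'(t)\|_Y\Big).$$
Therefore
\begin{equation}\label{Wbar}
\int_{r>t}\overline W\en\leq CKD .
\end{equation}

Next, let $\Phi=\int_Yb\,(\en-|\nabla u|^2)\,dy$. By (\ref{eq}),
\begin{multline*}
\Phi'=\int_Y\Big\{b'(\en-|\nabla u|^2)+2b\,\Pi(\nabla u,\nabla\bar u)\\
+2\re\big(\bar u'\,\nabla b\cdot\nabla u-bF\bar u'+b\kappa'u\bar p\big)\Big\}dy .
\end{multline*}
The term containing $\Pi$ is non negative, and
$$2|u'||\nabla b||\nabla u|\leq\frac c2W_c\en+CK|\nabla u|^2 .$$
Integrating over $r>t$ and using (\ref{source}) and (\ref{Wbar}), we find
$$\frac c2\int_{r>t}W_c\en\leq\int_{r>t}\overline W\en+CKD\leq CKD .$$
Since $W\leq CW_c$, and since the region $R<r<t$ contributes at most $|W|_R\,\E$, the proof is complete.
\end{proof}

\subsection{The energy estimate}

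We now bound $D$ by $\I$. The only information needed on the compact part is the standard quantitative unique continuation estimate: for each $t\geq0$ there exists $C_t$ such that, for all $\lambda\in\mathbb R$ and $0<\eps\leq1$,
\begin{equation}\label{UC}
\|u\|_{H^1(r\leq t+1)}\leq e^{C_tk}\big(\|u\|_{H^1(t+2\leq r\leq t+3)}+\|f\|_{L^2(r\leq t+3)}\big).
\end{equation}
It follows from the local Carleman estimates of Lebeau-Robbiano \cite{LR1,LR2}, which cover both boundary conditions and are insensitive to bounded potentials; see also \cite{Bu}. The use of a phase which becomes constant near infinity follows \cite{CV,RT,Da}.

\begin{prop}\label{propB}
There exists $\delta>0$, depending only on $H$, $L$ and $C_0$, with the following property. For each $R_0$, there are $R>R_0$ and $C'$, independent of $\lambda,\eps,w$ and $f$, such that (\ref{standing}) implies $D\leq C'\I$.
\end{prop}

\begin{proof}
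Let $M\geq1$ be a constant to be chosen and let $R=R_0+3+M^2/\delta$. Let $\psi$ be the continuous function equal to $M$ on $[R_0,R_0+3]$, affine on $[R_0+3,R]$ and zero on $[R,\infty)$. We set
$$\tau(r)=-k\int_r^\infty\psi,\qquad v=e^\tau u,\qquad E=\|v'\|_Y^2+\|\kappa v\|_Y^2 .$$
Then $\tau\leq0$, $\tau'\geq0$, $|\tau''|\leq\delta k$ and $|\tau'\tau''|\leq\delta k^2$. Moreover
$$v''=2\tau'v'+(\tau''-\tau'^2-\kappa^2)v+\Lambda v-e^\tau F .$$
The functional $\Phi=E+\tau'^2\|v\|_Y^2-\|\nabla v\|_Y^2$ therefore satisfies
$$\Phi'=4\tau'\|v'\|_Y^2-(\Lambda'v,v)+((2\tau'\tau''-U')v,v)+2\re(\tau''v-e^\tau F,v').$$
On $[R_0,R]$, the terms containing $\tau''$, $U'$ or $q$ are bounded by $C\delta E$, which is at most $cE/4$ if $\delta$ is small. The term containing $f$ is bounded by $cE/4+C\|f\|_Y^2$, and the one containing $\eps$ is controlled by (\ref{epsterm}). On $[R,\infty)$ we have $v=u$ and we use (\ref{source}). Thus
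$$\Phi'\geq2c\|\nabla v\|_Y^2-\frac c2\,1_{[R_0,R]}E-s,\qquad s\geq0,\qquad\int_{R_0}^\infty s\leq C\Q+CM\I .$$

For $t\geq R$, let $\gamma=c\,1_{[R_0,R]\cup[t,t+1]}$ and $\mu(r)=\exp(-\int_r^\infty\gamma)$. The function $\mu$ is non decreasing, $\mu\leq1$, and $\mu\geq e^{-1}$ on $[R,\infty)$. We have
$$(\mu\Phi)'\geq\mu\Big(\frac\gamma2E+c\|\nabla v\|_Y^2\Big)-s .$$
Integrating from $r_1$ to infinity and averaging over $r_1\in[R_0,R_0+1]$, we get
\begin{equation}\label{Carl}
\int_{R_0+1}^\infty\mu\Big(\frac\gamma2E+c\|\nabla v\|_Y^2\Big)dr\leq\int_{R_0}^{R_0+1}\mu\|\nabla v\|_Y^2\,dr+C\Q+CM\I .
\end{equation}
The function $\tau$ increases by $Mk$ between $R_0+1$ and $R_0+2$. By (\ref{UC}), the first term on the right of (\ref{Carl}) is thus at most
$$CM^2e^{2(C_{R_0}-M)k}\Big(\int_{R_0+2}^{R_0+3}\mu\,\big(E+\|\nabla v\|_Y^2\big)\,dr+\|\chi f\|^2\Big).$$
We fix $M$ so large that this integral is absorbed by half of the left hand side of (\ref{Carl}), for all $k\geq1$. Taking the supremum over $t$, we obtain $\E\leq C\Q+CM\I$.

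Finally, Proposition \ref{propA} with $W=Q$, together with (\ref{standing}) and (\ref{average2}), gives $\Q\leq C\delta D$. Hence $D\leq C\delta D+CM\I$. Since $C$ does not depend on $\delta$, $R_0$ or $M$, the result follows for $\delta$ small.
\end{proof}

\section{Proofs of the main results}\label{sec4}

We first choose $\lambda_*$. Suppose that $\upsilon$ is vanishing and let $\lambda_1>\lambda_0$. For $R_0$ large, $U\leq(\lambda_0+\lambda_1)/2$ on $r\geq R_0$. The first condition in (\ref{standing}) then holds for all $\lambda\geq\lambda_1$, with $C_0$ independent of $R_0$. Let $\delta$ be given by Proposition \ref{propB}. Since $\ell\leq k$, the second condition holds after increasing $R_0$. So we take $\lambda_*=\lambda_0$.

In the general case, we take $R_0=0$, $C_0=2$ and the corresponding $\delta$. Since $\ell/k\to0$, condition (\ref{standing}) holds for all $\lambda$ larger than some $\lambda_*$, which we may choose to be the same for $H$ and $H-V_1$.

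We now fix $\lambda_1>\lambda_*$ and the number $R$ of Proposition \ref{propB}. Constants may depend on them.

\subsection{Proof of Theorem \ref{theo1}}

Let $G_\eps=(H-\lambda-i\eps)^{-1}$, $\varrho_\eps=\|\chi G_\eps\chi\|$ and $N_\eps=\|w^{1/2}G_\eps w^{1/2}\|$. We assume at first that $w$ is a Carleson weight. Note that $w$ is comparable to $w(o)$ on $\{r\leq R\}$.

\medskip

\noindent{\it The upper bound.} Let $u=G_\eps f$ and $Z^2=\int_{r>R}w\en$. Propositions \ref{propA} and \ref{propB} give
\begin{equation}\label{key}
k^2\|(1-\chi)w^{1/2}u\|^2\leq CZ^2\leq C\|w\|_k\,\I .
\end{equation}
If $\chi f=0$, then $\I\leq C\|w^{-1/2}f\|Z$, so $Z\leq C\|w\|_k\|w^{-1/2}f\|$. Hence
$$\|(1-\chi)w^{1/2}G_\eps w^{1/2}(1-\chi)\|\leq Ck^{-1}\|w\|_k .$$
If $\chi f=f$, then $\I\leq(1+k\varrho_\eps)\|f\|^2$. Hence
$$\|(1-\chi)w^{1/2}G_\eps w^{1/2}\chi\|^2\leq Ck^{-1}\|w\|_k\;w(o)\,(k^{-1}+\varrho_\eps).$$
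The operator $\chi w^{1/2}G_\eps w^{1/2}(1-\chi)$ has the same norm, because $H$ is self-adjoint and real. Since $w(o)\leq C\|w\|_k$, we conclude that
\begin{equation}\label{upper}
N_\eps\leq C\big(w(o)\varrho_\eps+k^{-1}\|w\|_k\big),\qquad0<\eps\leq1 .
\end{equation}
When $\chi f=f$, we also get $\|\chi u\|^2\leq e^{Ck}(1+k\varrho_\eps)\|f\|^2$ from Proposition \ref{propB} and from (\ref{UC}) with $t=R$. Therefore, with a larger $C$,
\begin{equation}\label{expo}
\varrho_\eps\leq e^{Ck},\qquad0<\eps\leq1 .
\end{equation}

\noindent{\it The lower bound.} Clearly $w(o)\varrho_\eps\leq CN_\eps$. We have to show that $\|w\|_k\leq CkN$, where $N=N(w,\lambda)$.

Let $t\geq R$, $\omega\in Y$ and $\theta\in\{1,k^{-1/2}\}$. Denote by $B(s)$ the ball of center $\omega$ and radius $s$ for $g_t$. Choose a smooth $\varphi\geq0$ on $Y$, supported in $B(2\theta)$ and equal to $|B(\theta)|^{-1/2}$ on $B(\theta)$, with $|\nabla^j\varphi|_t\leq C\theta^{-j}|B(\theta)|^{-1/2}$ for $j\leq2$. Then, for $r\geq t$,
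\begin{equation}\label{test}
1\leq\|\varphi\|_Y\leq C,\qquad\|\nabla\varphi\|_Y+\|\nabla^2\varphi\|_Y\leq Cke^{-c(r-t)},\qquad\int_{r>t}Q\varphi^2\leq C\ell .
\end{equation}
The second bound comes from Lemma \ref{decay}. For the third, let $t_1=t+c^{-1}\log(1/\theta)$. The region $t<r<t_1$ contributes at most $C\ell$, as $Q$ is bounded. The support of $\varphi$ is covered by balls $B_{t_1}(\omega_j)\subset B(3\theta)$ with bounded overlap, so the region $r>t_1$ contributes at most $C\|Q\|_\Ca$.

Set $\vartheta=\int_t^r\kappa\,ds$ and $\psi=e^{i\vartheta}\varphi$. By (H2), $|\nabla\kappa|+|\nabla^2\kappa|\leq C\upsilon$. Lemma \ref{decay} then gives $|\nabla\vartheta|+|\nabla^2\vartheta|\leq CQ$, so that
\begin{equation}\label{Lpsi}
|\Lambda\psi|\leq C\big(|\nabla\varphi|+|\nabla^2\varphi|+Q\varphi\big).
\end{equation}
For $T>t+1$, we take
$$f=1_{[t+1,T]}(r)\,w\psi,\qquad u=G_\eps f,\qquad\mathfrak m=\|w^{-1/2}f\|^2=\int_{t+1<r<T}w\varphi^2 .$$
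By (\ref{eq}), the function $\beta(r)=(u'+ip,\psi)$ satisfies
$$\beta'=-(f,\psi)+(u,\Lambda\psi)+((q+i\kappa'-i\eps)u,\psi).$$
We integrate between points of $[t,t+1]$ and $[T,T+1]$ at which $|\beta|\leq C\E^{1/2}$. By (\ref{test}) and (\ref{Lpsi}),
$$\mathfrak m\leq C\E^{1/2}+C\int_t^{T+1}\big(ke^{-c(r-t)}+\eps\big)\|u\|_Y\,dr+C\Big(\ell\int_{r>t}Q|u|^2\Big)^{1/2}.$$
If $\eps T\leq1$, the right hand side is at most $CD^{1/2}$, because $\ell\leq k$. Since $\chi f=0$, Proposition \ref{propB} gives
$$\mathfrak m^2\leq C\I\leq C\mathfrak m^{1/2}Z .$$
On the other hand, pairing the equation $(H-\lambda-i\eps)u=f$ with $wu$ on $\M$ and using $|dw|\leq Lw$, we get
$$Z^2\leq Ck^2\|w^{1/2}u\|^2+C\|w^{1/2}f\|\,\|w^{1/2}u\|\leq C\big(k^2N_\eps^2+\|w\|_\infty N_\eps\big)\mathfrak m .$$
Letting $\eps\to0$ and then $T\to\infty$, we obtain
\begin{equation}\label{Msup}
\mathfrak M:=\sup_{t,\omega,\theta}\int_{r>t+1}w\varphi^2\leq C\big(kN+\|w\|_\infty^{1/2}N^{1/2}\big).
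\end{equation}

It remains to compare $\mathfrak M$ with $\|w\|_k$. The choice $\theta=1$ and slow variation give $\|w\|_\infty+\|w\|_{\Ca,R}\leq C\mathfrak M$. As $R$ is fixed, it follows that $\|w\|_\Ca\leq C\mathfrak M$. Now take $\theta=k^{-1/2}$. Since $\Pi$ is bounded, there is $c_1>0$ such that $B(2\theta)$ has bounded diameter for $g_r$ when $t\leq r\leq t+c_1\ell$. For these $r$, $w(r,\cdot)$ is comparable to $w(r,\omega)$ on $B(2\theta)$, so
$$\int_t^{t+c_1\ell}w(r,\omega)\,dr\leq C\mathfrak M .$$
Adding a bounded number of such intervals, we get $\|w\|_{X,\ell}\leq C\mathfrak M$. Thus $\|w\|_\infty\leq C\|w\|_k\leq C\mathfrak M$, and (\ref{Msup}) implies $\|w\|_k\leq CkN$.

\medskip

\noindent{\it Conclusion.} Let $\varrho_0=\limsup_{\eps\to0}\varrho_\eps$. We have shown that $N(w,\lambda)$ is comparable to $w(o)\varrho_0+k^{-1}\|w\|_k$. For $w=\scal r^{-2}$, this says that $\varrho(\lambda)$ is comparable to $\varrho_0+k^{-1}$. Since $w(o)\leq C\|w\|_k$, we obtain (\ref{main}). The bound on $\varrho$ follows from (\ref{expo}).

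If $w$ is not a Carleson weight, we apply the result to the $L$-slowly varying weights $w^{(j)}=\min(w,j\scal r^{-2})$. We have $N(w,\lambda)\geq N(w^{(j)},\lambda)$, and $\|w^{(j)}\|_\Ca\to\infty$ by monotone convergence. So $N(w,\lambda)=\infty$. \hfill$\Box$

\subsection{Proof of Theorem \ref{theo2}}

The curves $r\mapsto(r,y)$ are geodesics, so $\|w\|_{\Ca,0}\leq\|Xw\|_\infty$. The set $\overline\K$ is covered by finitely many charts foliated by geodesic segments, so $\int_\K w\leq C\|Xw\|_\infty$ by Fubini's theorem. Hence $\|w\|_\Ca\leq C\|Xw\|_\infty$.

For the other statements we may assume that $0<\|w\|_\Ca<\infty$. Let $d_g$ be the distance on $\M$, and consider the $L$-slowly varying weight
$$\tilde w(x)=\int_\M e^{-Ld_g(x,x')}w(x')\,d\mathrm{Vol}_g(x').$$

\begin{lemm}\label{smooth}
If $L$ is large enough, depending only on $\M$, then $\|\tilde w\|_\Ca\leq C\|w\|_\Ca$.
\end{lemm}

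\begin{proof}
All integrals are taken with respect to $J^{-1}d\mathrm{Vol}_g$. Let $\Omega=[t,\infty)\times B_t(\omega)$, and let $\Omega_j$ be its neighborhood of radius $j$ in $\M$. Since $\log J$ is Lipschitz and volumes grow at most exponentially, Fubini's theorem gives, for $L$ large,
$$\int_\Omega\tilde w\leq C\int_\M e^{-Ld_g(\cdot,\Omega)/2}\,w\leq C\sum_{j\geq1}e^{-Lj/2}\int_{\Omega_j}w .$$
We claim that $\int_{\Omega_j}w\leq e^{C_1j}|B_t(\omega)|\,\|w\|_\Ca$, with $C_1$ independent of $L$. If $j\leq t$, then $\Omega_j$ lies in the product of $[t-j,\infty)$ with the ball of center $\omega$ and radius $j+1$ for $g_{t-j}$. This ball is covered by $e^{Cj}$ unit balls, each of measure at most $e^{Cj}|B_t(\omega)|$. If $j>t$, we use $\int_\M w\leq C\|w\|_\Ca$ and $|B_t(\omega)|\geq e^{-Cj}$. This proves the claim, and the series converges for $L>2C_1$. In the same way, $\int_\K\tilde w\leq C\int_\M w\leq C\|w\|_\Ca$.
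\end{proof}

By (\ref{upper}), (\ref{expo}) and Lemma \ref{smooth},
\begin{equation}\label{tilde}
\|\tilde w^{1/2}G_\eps\tilde w^{1/2}\|\leq C\|w\|_\Ca,\qquad\lambda\in I_0,\quad0<\eps\leq1 .
\end{equation}
Since the geometry and the potentials are bounded, the kernel of $e^{-sH}$ satisfies the usual Gaussian bound $Cs^{-n/2}\exp(Cs-d_g^2/(Cs))$; see \cite{Dav}. For $a$ large, the kernel of $T=(H+a)^{-n}$ is therefore bounded by $Ce^{-Ld_g}$. The Cauchy-Schwarz inequality and the definition of $\tilde w$ then give
\begin{equation}\label{T}
\|w^{1/2}T\psi\|\leq C\|\tilde w^{1/2}\psi\|,\qquad\psi\in L^2(\M).
\end{equation}
With $z=\lambda+i\eps$, the resolvent identity yields
$$G_\eps=\sum_{j=0}^{2n-1}(z+a)^j(H+a)^{-j-1}+(z+a)^{2n}\,TG_\eps T .$$
After multiplication by $w^{1/2}$ on both sides, the sum has norm at most $C\|w\|_\infty$. The last term has norm at most $C\|w\|_\Ca$, by (\ref{tilde}), (\ref{T}) and its adjoint. This proves (\ref{rough}).

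For (\ref{MT}), we may subdivide $I$ and assume that $\eps=|I|\in(0,1]$. If $\lambda\in I$, then $1_I(H)\leq2\eps\operatorname{Im}G_\eps$, so (\ref{tilde}) gives
$$\|\tilde w^{1/2}1_I(H)\|^2\leq C|I|\,\|w\|_\Ca .$$
It remains to apply (\ref{T}) to $\psi=(H+a)^n1_I(H)f$. \hfill$\Box$

\subsection{Proof of Theorem \ref{theo3}}

Both $H$ and $H_0$ satisfy (H2) with the same weight $\upsilon$. Let $I$ be a bounded open interval whose closure lies in $(\lambda_*,\infty)$. By (\ref{rough}), the matrix elements of both resolvents between compactly supported functions are bounded for $\lambda\in I$ and $0<\eps\leq1$. Both spectra are thus purely absolutely continuous in $I$ \cite[Theorem XIII.20]{RS}.

Since $|V_1|\leq C\upsilon$, estimate (\ref{rough}) also shows that $|V_1|^{1/2}$ is smooth on $I$ in the sense of Kato, with respect to both operators \cite[Theorem XIII.30]{RS}. By the Kato-Lavine theorem \cite[Theorem XIII.31]{RS}, the strong limits of $e^{itH}e^{-itH_0}1_I(H_0)$ and $e^{itH_0}e^{-itH}1_I(H)$ exist, and they are mutually inverse unitary maps between the two spectral subspaces. We conclude by letting $I$ increase to $(\lambda_*,\infty)$. \hfill$\Box$

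\end{document}
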